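# Lee–Yang zeros, a third-order current transition and hyperuniformity in dephased fermion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study current fluctuations in non-interacting fermion chains with finite-range hopping, bulk dephasing and boundary reservoirs, for a counting field $\lambda=sL$ proportional to the length. We work with the microscopic Lindblad generator and make no hydrodynamic assumption. We first prove a Lee–Yang theorem: on any graph and at any time, the generating function of the transferred charge can vanish only on the negative real axis. The mechanism behind it also controls correlations in the biased state, uniformly in $L$. We then prove that the dynamical free energy per site exists for every $s$ and equals $Ds^2/4+D|s|^3/6\pi+o(|s|^3)$, where $D$ is the diffusion constant. This establishes the third-order transition predicted by Carollo, Garrahan, Lesanovsky and Pérez-Espigares. We also show that their formula fails at large bias, and that density fluctuations in the biased state are suppressed at wavenumbers below $|s|$.

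## I. Introduction

Dephasing turns coherent transport into diffusion. It is then natural to ask how much of the classical theory of current fluctuations [2] a driven quantum system inherits. Large deviations give a sharp test, because their generating function is a dynamical free energy whose singularities signal changes in rare trajectories.

A chain of $L$ sites has two regimes. In the diffusive one, the counting field $\lambda$ stays fixed as $L\to\infty$. There, dephased free fermions reproduce the statistics of the symmetric simple exclusion process (SSEP) [3]. This has been supported by cumulants and numerics [4] and by large-scale analyses of noisy fermions [5,6]. On the infinite line it has been studied by Bethe ansatz [7], using the integrability of nearest-neighbour hopping [8].

In the extensive regime, $\lambda=sL$ with $s$ fixed. For this regime Carollo et al. [1] predicted the free energy per site
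$$\frac{Ds^2}{4}+\frac{D|s|^3}{6\pi},\tag{1}$$
together with hyperuniform rare trajectories. They mapped the chain to fluctuating hydrodynamics by assuming local equilibrium. They then used SSEP results [9–11] in which a finite-size correction at fixed $\lambda$ is extrapolated to $\lambda\propto L$. Related classical phases appear in [12,13]. The cubic term is absent from the leading diffusive-scale statistics. To our knowledge it has not been derived from the quantum generator, and the limit defining (1) has not been shown to exist.

Here we prove that the limit exists and that (1) is its expansion at $s=0$. The proof covers every dephasing rate and every finite hopping range, so it does not rely on integrability.

Our main tool is a zero-freeness property of the dynamics. Abanov and Ivanov [14] showed that the counting statistics of coherent free fermions has only negative real zeros. Averaging usually destroys such a property, but we show that dephasing does not. This is a quantum counterpart of the theorem of Borcea, Brändén and Liggett [15] that the SSEP preserves stable polynomials. It is inspired by the real-rootedness of characteristic polynomials averaged over reflections [16], and it uses stability in matrix variables, cf. [17]. A different Lee–Yang theorem, for equilibrium fermions, is given in [18].

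## II. Models and tilted dynamics

For a matrix $b$ write $\hat b=\sum b_{xy}a_x^\dagger a_y$. Let $A\circ B=(AB+BA)/2$ and $\langle A;B\rangle=\langle A\circ B\rangle-\langle A\rangle\langle B\rangle$. All states commute with the particle number.

The Hamiltonian is
$$H=\hat h=\sum_{r=1}^M J_r\sum_x\big(a^\dagger_{x+r}a_x+a_x^\dagger a_{x+r}\big),$$
with real $J_r$ and $J_1\ne0$. Each site is dephased with jump operator $\sqrt\gamma\,n_x$, where $\gamma>0$. With $\Sigma_x=1-2n_x$, the dissipator and the diffusion constant [1] are
$$\mathcal D[\rho]=\frac\gamma4\sum_x(\Sigma_x\rho\Sigma_x-\rho),\qquad D=\frac2\gamma\sum_r r^2J_r^2 .$$

Two reservoirs, with densities $\varrho_0,\varrho_1\in(0,1)$ and rates $\gamma_0,\gamma_1>0$, act on the first and the last $M$ sites. We call these sets $\partial_0$ and $\partial_1$. Define
$$\eta_x^+[\rho]=a_x^\dagger\rho a_x,\qquad \eta_x^-[\rho]=a_x\rho a_x^\dagger,\qquad \eta^z_x[\rho]=(n_x-\tfrac12)\circ\rho .$$
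Counting the particles given to the right reservoir, with $\lambda_0=0$ and $\lambda_1=\lambda$, leads to the tilted generator
$$-i[H,\cdot]+\mathcal D+\sum_{j=0,1}\gamma_j\sum_{x\in\partial_j}\Big[\varrho_je^{-\lambda_j}\eta^+_x+(1-\varrho_j)e^{\lambda_j}\eta^-_x+(2\varrho_j-1)\eta^z_x-\tfrac12\Big].\tag{2}$$
Its leading eigenvalue $\theta_L(\lambda)$ is the scaled cumulant generating function. For $M=1$ this is the fermionic chain of [1] without dissipative hopping. For $M>1$ our contacts are wider than the single-site contacts of [1].

Set $\lambda=sL$, and spread the bias over the bonds by the similarity $\rho\mapsto e^{\hat v/2}\rho e^{\hat v/2}$, where $v$ is diagonal with $v_x=sx$. The bulk generator becomes
$$\mathcal B_s[\rho]=-i[H_s,\rho]+K\circ\rho+\mathcal D[\rho].\tag{3}$$
Here $H_s=\hat h_s$ and $K=\hat\kappa$, with
$$(h_s)_{xy}=h_{xy}\cosh\frac{v_x-v_y}2,\qquad \kappa_{xy}=-2ih_{xy}\sinh\frac{v_x-v_y}2 .\tag{4}$$
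The boundary weights are now bounded uniformly in $L$.

We also use a ring of $L$ sites with weak sources, generated by
$$\mathcal B_s+\epsilon\sum_x(\eta_x^++\eta_x^--1).$$
Its leading eigenvalue is $\theta^\epsilon_L(s)$. On the ring $[H_s,K]=0$.

Whenever sources are present, the $n_x$, the hopping terms and the source operators generate all operators. The semigroup is then positivity improving. By Perron–Frobenius theory [19], its leading eigenvalue is simple and strictly dominant, with positive definite eigenvectors.

We write $\rho_s$ for the normalized right eigenvector. It is the state at the end of a long trajectory biased by the total current. On the ring it is translation invariant. It is also half filled there, because the antilinear automorphism $a_x\mapsto a^\dagger_{-x}$ preserves the generator.

## III. Lee–Yang zeros and stable states

Let $\Gamma(Z)$ apply the matrix $Z$ to every particle, so that $\Gamma(Z)\Gamma(Z')=\Gamma(ZZ')$ and $\Gamma(e^b)=e^{\hat b}$. For an operator $X$ commuting with the particle number, put
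$$f_X(Z)=\operatorname{tr}[X\,\Gamma(Z)].$$
This is a linear combination of the minors of $Z$, whose coefficients are the matrix elements of $X$. Hence $f_X$ determines $X$, and it is affine along every rank-one line $Z+tuv^\dagger$.

For $|\alpha|<\pi/2$ define the matrix half-plane
$$\mathbb H_\alpha=\{Z:\ e^{i\alpha}Z+e^{-i\alpha}Z^\dagger>0\}.$$
We call a state $\rho$ *stable* if $f_\rho$ has no zero in any $\mathbb H_\alpha$. Gaussian states are stable, since for them $f=\det(1-n+n^{1/2}Zn^{1/2})$ with a matrix $0\le n\le1$.

**Lemma 1.** Each of the following maps preserves the absence of zeros of $f_X$ in $\mathbb H_\alpha$:

1. $X\mapsto\Gamma(m)X\Gamma(m)^\dagger$, for invertible $m$;
2. $X\mapsto X+t\eta_x^-[X]$, for $\operatorname{Re}(e^{i\alpha}t)\ge0$;
3. $X\mapsto X+t\eta_x^+[X]$, for $\operatorname{Re}(e^{-i\alpha}t)\ge0$;
4. $X\mapsto X+t\Sigma_xX\Sigma_x$, for $t\ge0$.

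*Proof.* Let $P_x=e_xe_x^\dagger$. The first three maps send $f(Z)$ to
$$f(m^\dagger Zm),\qquad f(Z+tP_x),\qquad \det(1+tZP_x)\,f\big((Z^{-1}+tP_x)^{-1}\big).$$
The last two expressions follow from $\Gamma(Z)a^\dagger(u)=a^\dagger(Zu)\Gamma(Z)$ and the Sherman–Morrison formula. Inversion exchanges $\mathbb H_\alpha$ and $\mathbb H_{-\alpha}$, so none of the three vanishes.

The fourth map gives $f(Z)+tf(Z')$, where $Z'=(1-2P_x)Z(1-2P_x)$. Rotating $Z$ by a phase, we may take $\alpha=0$.

Consider the maps $Z\mapsto g^\dagger Zg+iY$, where $g$ is invertible, $Y$ is Hermitian, and both act only on the sites other than $x$. They preserve $\mathbb H_0$ and rank-one lines, and they commute with $Z\mapsto Z'$. Using them, and listing site $x$ first, we may assume
$$Z=\begin{pmatrix}z&b^T\\ c&1\end{pmatrix},\qquad Z'=\begin{pmatrix}z&-b^T\\ -c&1\end{pmatrix},\qquad \Delta:=\operatorname{Re}z-\tfrac14\|\bar b+c\|^2>0 .$$

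Introduce
$$W=\begin{pmatrix}z-b^Tc&b^T\\ -c&1\end{pmatrix}.$$
Both $Z-W$ and $Z'-W$ have rank at most one. Taking a Schur complement shows that $Z+\tau(W-Z)\in\mathbb H_0$ exactly when
$$\Delta>\|c\|^2\big(|\tau|^2-\operatorname{Re}\tau\big).$$
The same holds for $Z'+\tau(W-Z')$, with $\|b\|^2$ in place of $\|c\|^2$.

So both lines stay in $\mathbb H_0$ for $\tau$ in the closed disk with diameter $[0,1]$. An affine function $p$ with no zero in that disk satisfies $\operatorname{Re}[p(0)/p(1)]>0$. Thus $f(Z)/f(W)$ and $f(Z')/f(W)$ both have positive real part, and $f(Z)+tf(Z')\neq0$. ∎

**Theorem 1.** Consider free fermions on any finite set of sites, with any Hermitian hopping matrix and any local rates of dephasing, gain and loss. Start from a stable state, and let $Q_t$ be the net number of particles given to a chosen set of reservoirs up to time $t$. Then
$$\langle z^{Q_t}\rangle\ne0\qquad\text{for all } z\in\mathbb C\setminus(-\infty,0].$$

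*Proof.* Take $\alpha=-\frac12\arg z$. By Trotter's formula, the tilted evolution is a limit of products of the maps in Lemma 1 and positive scalars. The evolution is invertible, so the limiting $f$ is not identically zero. By Hurwitz's theorem it has no zero in $\mathbb H_\alpha$. Finally, $\langle z^{Q_t}\rangle=f(1)$ and $1\in\mathbb H_\alpha$. ∎

For real bias the argument applies to every $\alpha$. Starting from the maximally mixed state and letting $t\to\infty$ shows that $\rho_s$ is stable. So is every state proportional to $e^{\hat b}\rho_se^{\hat b}$ with $b$ Hermitian.

Appendix A turns stability into correlation bounds. One of them is the sign of
$$\Lambda_{xy}:=\langle n_x;n_y\rangle+|\langle a_x^\dagger a_y\rangle|^2\le0\qquad(x\ne y).$$
This quantity vanishes in Gaussian states.

## IV. Current fluctuations, third-order transition and hyperuniformity

### A. Dynamical free energy

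**Theorem 2.** For every real $s$ the limit $\tilde\theta(s)=\lim_{L\to\infty}\theta_L(sL)/L$ exists. It is even in $s$ and does not depend on the reservoir parameters. As $s\to0$,
$$\tilde\theta(s)=\frac{Ds^2}4+\frac{D|s|^3}{6\pi}+o(|s|^3).\tag{5}$$
For all $s$,
$$\bar\kappa(s)-\frac\gamma4\le\tilde\theta(s)\le\bar\kappa(s),\qquad \bar\kappa(s)=\frac1\pi\int_{-\pi}^{\pi}\Big|\sum_rJ_r\sinh\frac{sr}2\,\sin rp\Big|\,dp .\tag{6}$$

By (5), $\tilde\theta$ cannot have three derivatives at $s=0$. This is the third-order transition.

By (6), formula (1) is not the exact limit at finite bias. For $M=1$ one has $\bar\kappa=\frac4\pi|J_1\sinh(s/2)|$, which grows exponentially.

Existence of the limit and (6) are proved in Appendix B. That appendix also proves, for every $\epsilon\in(0,1]$,
$$\limsup_{L\to\infty}\frac{\theta^0_L(s)}L\ \le\ \tilde\theta(s)\ \le\ \liminf_{L\to\infty}\frac{\theta_L^\epsilon(s)}L+\epsilon .\tag{7}$$
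It therefore suffices to study the ring in the regime
$$s\to0,\qquad L\ge|s|^{-3},\qquad 0<\epsilon\le s^4,\tag{8}$$
with estimates that are uniform in $L$ and $\epsilon$.

### B. Structure factor for rare trajectories

In the state $\rho_s$ define
$$S(k)=\frac2L\sum_{x,y}\sin(kx)\sin(ky)\,\langle n_x;n_y\rangle .$$
Here $k\in\frac\pi L\mathbb Z$ for the open chain and $k\in\frac{2\pi}L\mathbb Z$ for the ring. On the ring, for $k\ne0,\pi$, this is the usual structure factor. Let
$$S_*(q)=\frac{|q|}{2\big(|q|+\sqrt{1+q^2}\big)}\le\frac{|q|}2 .$$

**Theorem 3.** Fix $A>0$.

(a) On the ring, $S(k)-S_*(k/s)\to0$ in the regime (8), uniformly for $0<k\le A|s|$.

(b) For the open chain,
$$\limsup_{s\to0}\ \limsup_{L\to\infty}\ \max_{0<k\le A|s|}\big[S(k)-S_*(k/s)\big]\le0 .$$

The proof is in Appendix D. Part (a) is used to prove (5), and (5) is used only for part (b).

Thus, in the scaling limit, the structure factor vanishes at least linearly at small $k/s$. The prediction of [1] concerns intermediate times and reads $S_{\rm mid}=|q|/(4\sqrt{1+q^2})$. It satisfies $1/S_{\rm mid}=2/S_*-4$, as one expects for a product of Gaussian left and right eigenvectors. We note this only as a consistency check.

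### C. Origin of the cubic term

The cubic term comes from a weak anticorrelation between nearby sites, which Appendix C isolates.

**Proposition 1.** In the regime (8) there is a function $g_R$ on the ring such that
$$\frac{\theta_L^\epsilon(s)}L=Ds^2\Big(\frac14+g_0\Big)+O(|s|^{7/2}),\tag{9}$$
$$\sum_R(g_{R+1}-g_R)^2=O(|s|^3),\qquad \sum_R|g_R|\le\tfrac12,\tag{10}$$
$$\hat g(k):=\sum_Rg_Re^{ikR}=\tfrac14-S(k)+O(s)\qquad(k\neq0,\pi).\tag{11}$$

*Proof of (5).* Write $g_0=L^{-1}\sum_k\hat g(k)$. The mode $k=0$ contributes $O(1/L)$.

By Cauchy–Schwarz and (10), the modes with $|k|>A|s|$ contribute at most
$$C|s|^{3/2}\Big(\frac1L\sum_{|k|>A|s|}|1-e^{ik}|^{-2}\Big)^{1/2}\le C|s|A^{-1/2}.$$

The remaining modes form a Riemann sum, evaluated by (11) and Theorem 3(a). Letting $s\to0$ and then $A\to\infty$,
$$\frac{g_0}{|s|}\to\int_{\mathbb R}\frac{dq}{2\pi}\Big(\frac14-S_*(q)\Big)=\frac1{8\pi}\int_{\mathbb R}\big(\sqrt{1+q^2}-|q|\big)^2dq=\frac1{6\pi}.$$

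By (9), $\theta_L^\epsilon/L$ has the expansion (5) uniformly in the regime (8). By continuity at fixed $L$, this extends to $\epsilon=0$. Now use (7) with $\epsilon=s^4$. ∎

## V. Conclusions

Dephasing preserves the Lee–Yang property of free fermions. The resulting correlation bounds control the tilted Lindblad generator in the thermodynamic limit at fixed bias. They prove the third-order transition predicted in [1], including its coefficient, and they show that the hydrodynamic formula is only a small-bias expansion.

The results have the following limits.

- We have not treated bosons or dissipative hopping.
- For $M>1$ and single-site contacts, our argument gives only $\limsup\theta_L(sL)/L\le\tilde\theta(s)$.
- Theorem 3 concerns the final state of a trajectory, in the scaling limit $k\sim s\to0$. Exact hyperuniformity at fixed $s$, and ballistic time correlations, are not proved here.

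## Appendix A: Correlations of stable states

For $\xi=(x_1,\dots,x_p;y_1,\dots,y_p)$, let $F_\xi$ be the fully antisymmetrized product of $a^\dagger_{x_1}a_{y_1}\cdots a^\dagger_{x_p}a_{y_p}$. We call it a monomial of degree $2p$. For example, $F_{(x;x)}=\tilde n_x:=n_x-\frac12$. Let $\|F\|_*$ be the sum of the moduli of the coefficients of $F$ in the monomial basis.

If $B$ has degree 2 and $F$ has degree $2p$, then $B\circ F$ contains only the degrees $2p\pm2$. In particular, $F_{(x_1;y_1)}\circ F_{(x_2;y_2)}$ equals $F_\xi$ plus a constant. Define $G(x;y)=\langle F_{(x;y)}\rangle$ and, for $p=2$,
$$\Lambda(\xi)=\langle F_\xi\rangle-G(x_1;y_1)G(x_2;y_2)+G(x_1;y_2)G(x_2;y_1).$$
This is a Hermitian form on the two-particle space. For orthonormal modes $u,v$, its value on $u\wedge v$ is
$$\Lambda_{uv}=\langle n_u;n_v\rangle+|\langle a^\dagger(u)a(v)\rangle|^2 .$$

We write $\langle\cdots\rangle_c$ for ordered joint cumulants, $\|b\|$ for the operator norm and $\|b\|_1$ for the trace norm.

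**Lemma 2.** Stable states obey the following bounds, with constants independent of the state and of $L$.

(a) For every $j$,
$$|\langle\hat b_1,\dots,\hat b_n\rangle_c|\le C_n\|b_j\|_1\prod_{i\ne j}\|b_i\|.$$

(b) Let $F$ be a monomial of degree at most 4, with translates $F_x$, and let $B$ be a monomial of degree 2. In any order of the arguments,
$$|\langle F,\hat b\rangle_c|\le C\|b\|,\qquad |\langle F,\hat b,\hat b'\rangle_c|\le C\|b\|\|b'\|,$$
$$\sum_x|\langle F_x,B\rangle_c|\le C,\qquad \sum_x|\langle F_x,B,\hat b\rangle_c|\le C\|b\| .$$

(c) $\Lambda_{uv}\le0$. Put $c=\max_{x\neq y}|\Lambda_{xy}|$. Then $|\Lambda(\xi)|\le Cc$. Along the family $\rho_t\propto e^{t\hat b/2}\rho e^{t\hat b/2}$, with $b$ Hermitian,
$$|\partial_t\Lambda(\xi)|_{t=0}\le C\sqrt c\,\|b\| .$$

*Proof.* (a) Let $\|Z-1\|\le\frac12$ and let $u,v$ be unit vectors. The affine function $t\mapsto f(Z+tuv^\dagger)$ has no zero in $|t|<\frac12$. Hence the matrix $\nabla\log f(Z)$ has norm at most 2.

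The cumulant is $\partial_{t_1}\cdots\partial_{t_n}\log f(e^{t_1b_1}\cdots e^{t_nb_n})$ at $t=0$. On the polydisc $|t_i|\|b_i\|\le1/(3n)$, the derivative in $t_j$ is at most $C\|b_j\|_1$. Cauchy's estimate in the other variables gives (a).

(b) Write $F$ in terms of products $B_1B_2$ of bilinears, and use the formula for cumulants of products [20]. Its terms either keep $B_1$ and $B_2$ in one cumulant or separate them into two. Each factor is bounded by (a).

For the sums over $x$, note that $\sum_x\phi_xB_{i,x}$ has a matrix of norm at most 1 whenever $|\phi_x|\le1$. Choosing the phases $\phi_x$ removes the moduli. In a separated term, we sum the factor containing $B$ and bound the other uniformly. In the remaining terms we insert independent random signs $\sigma_x$:
$$\sum_x\phi_x\langle B_{1,x},B_{2,x},B,\dots\rangle_c=\mathbb E\,\Big\langle\sum_x\phi_x\sigma_xB_{1,x},\ \sum_x\sigma_xB_{2,x},\ B,\dots\Big\rangle_c .$$
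The right side is bounded by (a), with the trace norm on $B$.

(c) The value $\Lambda_{uv}$ depends only on the plane spanned by $u$ and $v$. Rotate them so that $\langle a^\dagger(u)a(v)\rangle=0$. Then
$$f(1+\zeta uu^\dagger+\zeta' vv^\dagger)=1+\langle n_u\rangle\zeta+\langle n_v\rangle\zeta'+\langle n_un_v\rangle\zeta\zeta' .$$
If $\Lambda_{uv}>0$, then $\zeta=i$ gives a zero with $\operatorname{Im}\zeta'>0$. The corresponding matrix lies in $\mathbb H_\alpha$ for $\alpha$ near $-\pi/2$, contradicting stability.

Let $V$ be spanned by the sites of $\xi$, of which there are at most four. The trace of $\Lambda$ on $\wedge^2V$ is at least $-6c$. In every orthonormal basis of $V$, this trace is a sum of nonpositive terms $\Lambda_{uv}$. Hence $|\Lambda_{uv}|\le6c$ for all orthonormal $u,v\in V$. By polarization in $u$ and $v$, $\Lambda(\xi)$ is a fixed linear combination of such values.

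Finally, every $\rho_t$ is stable. So $t\mapsto-\Lambda_{uv}$ is nonnegative on $\mathbb R$, and by (b) its second derivative is bounded by $C\|b\|^2$. A nonnegative function satisfies $|\psi'(0)|^2\le2\psi(0)\sup|\psi''|$. This gives the last claim. ∎

We often use two consequences of (b). First, $\sum_R|\langle F;B_R\rangle|\le C$. Second, since $\partial_t\langle F\rangle_t=\langle\hat b;F\rangle_t$, passing from $\rho$ to $\rho_t$ changes $\langle F\rangle$ by $O(t\|b\|)$.

## Appendix B: Thermodynamic limit

Constants in this appendix may depend on $s$, but not on the length. Let $\mathcal W$ be one of our tilted generators, with leading eigenvalue $\theta$. Positivity of the semigroup gives two criteria:

- If $\mathcal W^*F\ge\vartheta F$ for some nonzero $F\ge0$, then $\theta\ge\vartheta$.
- If $\mathcal W^*F\le\vartheta F$ for some $F>0$, then $\theta\le\vartheta$.

**Removing sites.** Split the system into a set $I$ and a set $E$ of at most $2M$ sites. Let $F\ge0$ be an even operator on $I$. For $x\in I$ and $y\in E$, $F$ commutes with $a_y$, and $a_y^\dagger Fa_y\le F$. Cauchy–Schwarz gives, for any $\mu>0$,
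$$\pm\big(\zeta\,Fa_y^\dagger a_x+{\rm h.c.}\big)\le\mu\,a_x^\dagger Fa_x+|\zeta|^2\mu^{-1}F .$$
The same holds with creation and annihilation operators exchanged. Terms acting only in $E$ multiply $F$ by a bounded Hermitian operator commuting with it.

Let $\mathcal W_I$ consist of the terms inside $I$, and let $\partial I$ be the sites of $I$ within distance $M$ of $E$. Then
$$\pm\big(\mathcal W^*F-\mathcal W_I^*F\big)\le\mu\sum_{x\in\partial I}(\eta_x^++\eta_x^-)F+C_\mu F .\tag{B1}$$

Let $\vartheta_n(\mu)$ be the leading eigenvalue of $\mathcal B_s+\mu\sum(\eta_x^++\eta_x^-)$ on an interval of $n$ sites, the sum running over the first and last $M$ sites. We apply (B1) to its left eigenvector, or to a product of two such eigenvectors.

Removing $M$ central sites, or the $M$ sites at each end, gives
$$\vartheta_{n+n'+M}(\mu)\le\vartheta_n(\mu)+\vartheta_{n'}(\mu)+C_\mu,\qquad \vartheta_n(\mu')\le\vartheta_{n-2M}(\mu)+C_{\mu,\mu'} .$$
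By Fekete's lemma, $\vartheta_n(\mu)/n$ has a limit $\tilde\theta(s)$, and this limit does not depend on $\mu$. It is even in $s$ by reflection.

Removing $M$ consecutive sites from the ring, and dropping positive source terms, gives
$$\theta^0_{n+M}\le\vartheta_n(1)+C,\qquad \theta^\epsilon_{n+M}\ge\vartheta_n(\epsilon/2)-\epsilon n-C_\epsilon .$$
This proves (7).

**The open chain.** Removing the contact sites gives $\theta_L(sL)\le\vartheta_{L-2M}(1)+C$.

For the reverse bound, let $s\ne0$. We use the known reduction to the single parameter [3,7,11]
$$\omega=\varrho_0(1-\varrho_1)(e^\lambda-1)+\varrho_1(1-\varrho_0)(e^{-\lambda}-1).$$
The maps $\eta_x^\pm,\eta_x^z$ form copies of $\mathfrak{sl}_2$ that commute on different sites. Their sums over $x$ commute with conjugation by every unitary $\Gamma(u)$, and hence with the bulk of (2).

Up to a constant, the two brackets in (2) are traceless $2\times2$ matrices $m_0,m_1$. They satisfy $\operatorname{tr}m_j^2=\frac12$ and $\operatorname{tr}m_0m_1=\omega+\frac12$. For $\omega>0$ this Gram matrix is nondegenerate. By Witt's theorem it determines the pair up to conjugation in $SL_2(\mathbb C)$.

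For large $L$ we may therefore replace $(\varrho_0,\varrho_1,\lambda)$ by $(\frac12,\frac12,\chi)$ without changing the spectrum. Here $\sinh^2(\chi/2)=\omega$, and we choose $\chi=sL+O(1)$. The $\eta^z$ terms then disappear. After the similarity (3), all source weights exceed some $\mu>0$ independent of $L$. Hence $\theta_L(sL)\ge\vartheta_L(\mu)-C$, and so $\theta_L(sL)/L\to\tilde\theta(s)$. At $s=0$ both quantities vanish.

**Proof of (6).** On the ring $\mathcal W^*1=K$, so $\theta_L^\epsilon\le\max\operatorname{spec}K$. Let $F$ project onto a Fermi sea that maximizes $K$. It commutes with $H_s$, so $\mathcal B_s^*F\ge(\max\operatorname{spec}K-\gamma L/4)F$.

The eigenvalues of $\kappa$ are $-4\sum_rJ_r\sinh(sr/2)\sin rp$. Hence $\max\operatorname{spec}K/L\to\bar\kappa(s)$, and (7) gives (6). ∎

## Appendix C: Short-distance correlations on the ring

We prove Proposition 1. Constants are uniform in the regime (8).

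### 1. Dynamics of monomials

The map $\mathcal L_0=i[H_s,\cdot]+\mathcal D$ preserves the degree of monomials. On functions of $\xi$ it acts as $\mathcal A-\gamma\nu(\xi)$. The matrix $\mathcal A$ is anti-Hermitian and moves one index by at most $M$. The integer $\nu(\xi)$ counts the $x_j$ that are not among the $y_j$.

We call $\xi$ diagonal if $\nu(\xi)=0$, and write $\psi_\perp$ for the off-diagonal part of a function $\psi$. Let $d(\xi)$ be the minimum of $\sum_j|x_j-y_j|$ over orderings of the $y_j$. Put
$$w(\xi)=e^{-\beta(d(\xi)-M)_+},$$
where $\beta>0$ is small and fixed. Then $w=1$ on diagonal configurations and on their neighbours.

For any weight $W$, anti-Hermiticity gives
$$\operatorname{Re}\sum_\xi W_\xi^2\,\bar\psi\,\mathcal A\psi=\frac12\sum_{\xi,\xi'}(W_\xi^2-W_{\xi'}^2)\,\bar\psi(\xi)\,\mathcal A_{\xi\xi'}\,\psi(\xi').\tag{C1}$$
For $W=w$, only off-diagonal configurations contribute. The right side is then at most $C\beta\|w\psi_\perp\|^2$ in modulus.

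For $y\ne x,x+1$ we also have
$$(\mathcal L_0\Lambda)(x,y;x+1,y)=iJ_1\cosh\tfrac s2\,(\Lambda_{x+1,y}-\Lambda_{xy})+\cdots,\tag{C2}$$
where the dots are boundedly many values of $\Lambda_\perp$ at neighbouring or equal configurations.

### 2. Removing the first order of the bias

Put $U=e^{K/2\gamma}$. In the rest of this appendix, averages refer to the stable state $\tilde\rho\propto U\rho_sU$. It is translation invariant and half filled.

Since $U$ commutes with $H_s$ and $K$,
$$U^{-1}\,\mathcal W^*[UFU]\,U^{-1}=\mathcal GF+Q\circ F .$$
Here $\mathcal G$ is the Heisenberg-picture Lindbladian with Hamiltonian $H_s$ and jump operators
$$\tfrac{\sqrt\gamma}2V_x,\qquad \sqrt\epsilon\,Ua_xU^{-1},\qquad \sqrt\epsilon\,Ua_x^\dagger U^{-1},$$
where
$$V_x=U\Sigma_xU^{-1}=1-2a^\dagger(e^{\kappa/2\gamma}e_x)\,a(e^{-\kappa/2\gamma}e_x).$$
The operator $Q$ is the value of the left side at $F=1$. The eigenvalue equation becomes
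$$\theta=\langle Q\rangle,\qquad \langle\mathcal GF\rangle+\langle Q;F\rangle=0.\tag{C3}$$

Let $K_x$ be the part of $K$ that touches site $x$. Then $\sum_xK_x=2K$ and $\Sigma_xK\Sigma_x=K-2K_x$. Therefore
$$V_x^\dagger V_x=e^{-K/2\gamma}e^{(K-2K_x)/\gamma}e^{-K/2\gamma}=1-\frac{2K_x}\gamma+\frac{2K_x^2}{\gamma^2}+O(|s|^3).$$
All such expansions hold in the norm $\|\cdot\|_*$, because the series for $e^{\pm\kappa/2\gamma}$ converge in the maximal row-sum and column-sum norms.

It follows that $Q=\sum_xq_x$, where $q_x$ has degree at most 4 and
$$q_x=\frac{K_x^2}{2\gamma}+O(|s|^3)=\frac{\|\kappa e_x\|^2}{\gamma}\Big(\frac14-\tilde n_x\tilde n_{\phi_x}\Big)+O(|s|^3).\tag{C4}$$
Here $\phi_x=\kappa e_x/\|\kappa e_x\|$ and $\|\kappa e_x\|^2=\gamma Ds^2+O(s^4)$. Reflection reverses $\kappa$, so odd orders in $\kappa$ have no scalar part. The scalar part of the remainder in (C4) is thus $O(s^4)$.

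Expanding $\mathcal G$ in the same way gives $\mathcal G=\mathcal L_0+\mathcal L_1+\mathcal L_2$, with
$$\mathcal L_1F=\frac12\sum_xK_x\circ(F-\Sigma_xF\Sigma_x).$$
The map $\mathcal L_1$ annihilates diagonal monomials and changes the degree by $\pm2$. The remainder $\mathcal L_2$ contains the higher orders and the sources.

For a map $\mathcal X$ and bilinear monomials $B,B'$, define the Leibniz defect
$$\Delta_{\mathcal X}(B,B')=\mathcal X(B\circ B')-\mathcal XB\circ B'-B\circ\mathcal XB' .$$
For a Lindbladian it is the symmetrization of $\sum_V[V^\dagger,B][B',V]$, summed over the jump operators $V$. The convergence of the same series gives
$$\|\mathcal L_2B\|_*\le Cs^2,\qquad \sum_R\|\Delta_{\mathcal L_2}(B,B'_R)\|_*\le Cs^2 .\tag{C5}$$
Also, $\mathcal L_2B$ has degree at most 4.

### 3. The equation for Λ

We first bound $G$. Let $b=|p\rangle\langle p|-1/L$ for a plane wave $p$. In the state $\rho_s$, the eigenvalue equation reads $(\gamma+2\epsilon)\langle\hat b\rangle=\langle K;\hat b\rangle$. By Lemma 2(a), every momentum occupation is $\frac12+O(s)$, both in $\rho_s$ and in $\tilde\rho$. Hence
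$$\sum_R|G(0;R)|^2\le Cs^2 .\tag{C6}$$

Put $\delta^2=c+s^2$, with $c$ as in Lemma 2(c). For a monomial $F$ of degree 4, that lemma and (C6) give $|\langle F;\hat b\rangle|\le C\delta\|b\|$. In particular,
$$\sum_R|\langle F;B_R\rangle|\le C\delta .\tag{C7}$$
A monomial of degree 6 equals $F\circ B$ up to terms of degree 2. So monomials of degrees 2 and 6 have averages $O(\delta)$.

Take $\xi=(0,R;r,R+r')$, ordered so that $d(\xi)=|r|+|r'|$. Put $B=F_{(0;r)}$ and $B'=F_{(R;R+r')}$, and define
$$\Phi(F)=\langle(\mathcal L_1+\mathcal L_2)F\rangle+\langle Q;F\rangle .$$
By (C3), $\Phi(F)=-\langle\mathcal L_0F\rangle$. Translation invariance gives $\mathcal AG=0$, and half filling gives $G(x;x)=0$. Hence $\Phi(B)=\gamma\langle B\rangle$, and
$$\begin{aligned}-(\mathcal L_0\Lambda)(\xi)={}&\Phi(B\circ B')-\Phi(B)\langle B'\rangle-\langle B\rangle\Phi(B')\\ &+\gamma(2-\nu)\langle B\rangle\langle B'\rangle+\gamma\nu\,G(0;R+r')\,G(R;r).\end{aligned}\tag{C8}$$

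We estimate the sum over $R$ of the modulus of each contribution, uniformly in $r$ and $r'$.

- **Second line.** The first term is nonzero for at most two values of $R$. By (C6), both terms sum to $O(s^2)$.
- **Contribution of $Q$.** This is an average over orderings of $\langle Q,B,B'\rangle_c$. It sums to $O(s^2)$, by (C4) and the last bound in Lemma 2(b).
- **Contribution of $\mathcal L_2$.** For $j=1,2$, the map $\mathcal L_j$ contributes $\langle\mathcal L_jB;B'\rangle+\langle B;\mathcal L_jB'\rangle+\langle\Delta_{\mathcal L_j}(B,B')\rangle$. For $j=2$ this sums to $O(s^2)$, by (C5) and Lemma 2(b).
- **Contribution of $\mathcal L_1$.** The operator $\mathcal L_1B$ has degrees 0 and 4 and norm $O(s)$. By (C7), the two covariances sum to $O(|s|\delta)$. The defect has degrees 2 and 6 and norm $O(s)$, and it is nonzero for only boundedly many $R$. It too contributes $O(|s|\delta)$.

The contribution of $\mathcal L_1$ vanishes when $\xi$ is diagonal. Since $w$ is summable in $r$ and $r'$, we obtain
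$$-\mathcal L_0\Lambda=T_1+T_2,\qquad \sum w|T_1|\le C|s|\delta,\qquad \sum w|T_2|\le Cs^2,$$
with $T_1=0$ on diagonal configurations. Sums and $\ell^2$ norms here run over configurations with $x_1=0$.

### 4. Closing the estimate

Multiply the last equation by $w^2\bar\Lambda$ and sum. By (C1) with small $\beta$, and since $|\Lambda|\le Cc$,
$$\frac\gamma2\|w\Lambda_\perp\|^2\le C|s|\delta\,\|w\Lambda_\perp\|+Cs^2c .$$
Therefore $\|w\Lambda_\perp\|\le C|s|\delta$.

Set $g_R=-\Lambda_{0R}\ge0$ for $R\ne0$, and $g_0=g_1=g_{-1}$. Equation (C2) now gives $\|\nabla g\|_2\le C|s|\delta$, where $\nabla g_R=g_{R+1}-g_R$.

The variance of the particle number is nonnegative, so $\sum_{R\neq0}g_R\le\frac14$. Compare the maximum $c$ of $g$ with its average over the next $n=\lceil1/|s|\rceil$ sites:
$$c\le\frac1{2n}+\sqrt n\,\|\nabla g\|_2\le C|s|+C|s|^{1/2}\delta .$$
Since $\delta^2=c+s^2$, this forces $\delta^2\le C|s|$. Thus
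$$c\le C|s|,\qquad \|w\Lambda_\perp\|+\|\nabla g\|_2\le C|s|^{3/2},$$
which proves (10).

These bounds and (C6) give $\langle\tilde n_0\tilde n_{\phi_0}\rangle=-g_0+O(|s|^{3/2})$. Monomials of degrees 2 and 4 have averages $O(s)$, so the remainder in (C4) has average $O(s^4)$. Now (C3) yields (9).

Finally, $\langle n_0;n_R\rangle=-g_R-|G(0;R)|^2$ for $R\ne0$. This gives (11) for the structure factor of $\tilde\rho$. By Lemma 2(a), that differs from the structure factor of $\rho_s$ by $O(s)$. ∎

## Appendix D: Derivation of the structure factor

### 1. Local equilibrium

**Lemma 3.** Consider a state on $\mathbb Z$ that is a local limit of stable states. Suppose $\langle\mathcal L_0F\rangle=0$, at $s=0$, for all monomials of degree at most 4. Then on these monomials the state agrees with a homogeneous Bernoulli product state.

*Proof.* Let $\psi$ be $G$ or $\Lambda$, and suppose $\mathcal L_0\psi=0$. Use (C1) with
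$$W=w\,\exp\Big[-\frac1n\sum_j(|x_j|+|y_j|)\Big].$$
We have $\sum_y|G(x;y)|^2\le1$. By Lemma 2(b), $\sum_R|\Lambda|\le C$ for fixed $x_1,r,r'$. In both cases $\|W\psi\|^2\le Cn$.

No single move joins two diagonal configurations. Hence
$$\gamma\|W\psi_\perp\|^2\le C\Big(\beta+\frac1n\Big)\|W\psi_\perp\|^2+\frac Cn\|W\psi_\perp\|\,\|W\psi\| .$$
This gives $\|W\psi_\perp\|\le Cn^{-1/2}$, and letting $n\to\infty$ shows that $\psi_\perp=0$.

Apply this first to $G$. The equation at $(x;x+1)$ then shows that $G$ is a multiple of the identity. The products of $G$ in the definition of $\Lambda$ are therefore annihilated by $\mathcal L_0$, so $\mathcal L_0\Lambda=0$ and $\Lambda_\perp=0$. By (C2), $\Lambda_{xy}$ does not depend on $x$ for $x>y$. It is summable in $x$, so it vanishes. ∎

### 2. A Hamilton–Jacobi identity

We treat the ring and the open chain together, along any sequence with $s\to0$, $L\ge|s|^{-3}$ and $0<k\le A|s|$. On the ring we also assume $0<\epsilon\le s^4$. The idea of varying where the bias acts is taken from [3,5].

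For real $|z|\le\frac13$, put $u_x=z\sin kx$. The state $\rho_{s,z}\propto e^{\hat u/2}\rho_se^{\hat u/2}$ is stable. It is the leading eigenvector, with the same eigenvalue $\theta$, of the generator defined by (3) and (4) with $v_x=sx+u_x$. The source weights change by bounded factors. Write $\bar n_x(z)$ for the density of this state. In this subsection, $K$ and $U=e^{K/2\gamma}$ refer to the new $v$.

Fix a monomial $F$ of degree at most 4. Away from the ends, the eigenvalue equation gives
$$\langle\mathcal L_0F_x\rangle=-\langle K+Q_\partial;F_x\rangle+O(s^2).$$
Here $Q_\partial$ is the result of applying the adjoint source terms to the identity. For the open chain it is a bounded bilinear on the contacts. On the ring it is a bilinear whose matrix is $O(\epsilon)$. Lemma 2(b) yields
$$\frac1L\sum_x|\langle\mathcal L_0F_x\rangle|\le C_F\Big(|s|+\frac1L\Big)\to0 .$$

By local compactness and Lemma 3, at all but a vanishing fraction of sites $\langle F_x\rangle$ is within $o(1)$ of its Bernoulli value at density $\bar n_x$. This remains true in the state proportional to $U\rho_{s,z}U$, where these averages differ by $O(s)$.

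In that state $\theta=\langle Q\rangle$, with $Q=U^{-1}\mathcal W^*[U^2]U^{-1}$. The expansion leading to (C4) now gives, in operator norm,
$$Q=\frac i\gamma[H,K]+\frac1{2\gamma}\sum_xK_x^2+O(|s|^3L)+O(1).$$
Away from the ends, the matrix of $i[H,K]$ has entries
$$\sum_yh_{xy}h_{yx'}(2v_y-v_x-v_{x'})+O(|s|^3).$$
The linear part of $v$ cancels under $y\mapsto x+x'-y$. These entries are therefore $O(s^2)$, and the diagonal ones equal $\gamma Du''_x+O(|s|^3)$. Also, $\|\kappa e_x\|^2=\gamma D(s+u_x')^2+O(|s|^3)$.

Inserting the Bernoulli averages, we obtain
$$\frac\theta L=\frac DL\sum_x\Big[(s+u_x')^2\,\bar n_x(1-\bar n_x)+u_x''\,\bar n_x\Big]+o(s^2).\tag{D1}$$
This is the Hamilton–Jacobi equation of macroscopic fluctuation theory [2], here derived on the length scale $1/|s|$.

### 3. Proof of Theorem 3

By the gradient bound in the proof of Lemma 2(a), each $\bar n_x(z)$ extends analytically to $|z|<\frac13$, with a uniform bound. Divide the error in (D1) by $s^2$. The result is analytic and uniformly bounded on this disk, and it tends to zero for real $z$. By Vitali's theorem, its Taylor coefficients tend to zero.

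Write
$$\bar n_x(z)=\tfrac12+m_x+zy_x+\cdots,\qquad y_x=\sum_{x'}\langle n_x;n_{x'}\rangle\sin kx',$$
with averages taken in $\rho_s$. On the ring $m_x=0$.

For the open chain, take $L$ large enough, depending on $s$, that (5) gives $\theta/L=Ds^2/4+o(s^2)$. Then (D1) at $z=0$ shows that $L^{-1}\sum_xm_x^2\to0$.

In both cases the terms containing $m_x$ are negligible. With $q=k/s$, the coefficient of $z^2$ in (D1) gives
$$\frac2L\sum_xy_x^2+q^2S(k)-\frac{q^2}4=o(1).$$
Since $S(k)=\frac2L\sum_xy_x\sin kx$, Cauchy–Schwarz gives $\frac2L\sum_xy_x^2\ge S(k)^2$. Equality holds on the ring, where $y_x=S(k)\sin kx$. Therefore
$$(S-S_*)(S+S_*+q^2)=S^2+q^2S-\frac{q^2}4\le o(1),$$
and on the ring the left side tends to zero.

Because $S\ge0$, the second factor is at least $|S-S_*|$. The sequence was arbitrary, so both parts of Theorem 3 follow, with the stated uniformity. ∎
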